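\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\inn{{\rm in}}
\def\out{{\rm out}}
\def\phys{{\rm phys}}

\begin{document}
\begin{titlepage}

\title{The frequency decomposition of refined algebraic quantization
as the midpoint of two Borel sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Embacher asked whether the frequency decomposition selected by refined
algebraic quantization agrees with the one defined, in Klein-Gordon
quantization, by a certain formal operator series. We answer this for
analytic, asymptotically static backgrounds, assuming neither symmetry nor
separability. The series has two Borel sums, and the decomposition of refined
algebraic quantization lies exactly midway between them. It agrees with either
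sum if and only if no particles are created. Any solution on which the series
converges uniformly has positive frequency in both schemes. For a single mode,
however, the series diverges unless the mode is static.
\end{abstract}

\end{titlepage}

\section{Two scalar products and one formal series}

A scalar particle in curved space-time and a minisuperspace model of quantum
cosmology are both governed by an equation
\be
{\cal C}\psi\equiv(-\nabla_\alpha\nabla^\alpha+U)\,\psi=0
\label{WDW}
\ee
on a Lorentzian manifold $\cal M$. Its solutions carry two scalar products.
One is the indefinite Klein-Gordon product $Q$. The other comes from refined
algebraic quantization \cite{RAQ}. If $\cal C$ is self-adjoint for the product
$\langle\,,\rangle$ of $L^2({\cal M})$, one sets, for test functions $F$,
\be
\eta F=\lim_{\epsilon\downarrow0}\,2\!\int\! d\tau\,
e^{-\epsilon|\tau|}e^{i\tau{\cal C}}F ,\qquad
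\langle\eta F_1,\eta F_2\rangle_\phys=\langle\eta F_1,F_2\rangle ,
\label{eta}
\ee
and completes to a Hilbert space ${\cal H}_\phys$. (The factor 2 is a
convenient normalization.) Define $K$ by
$Q(\psi_1,\psi_2)=\langle\psi_1,K\psi_2\rangle_\phys$. The sign of $K$ splits
${\cal H}_\phys$ into subspaces ${\cal H}^\pm$ \cite{Nachtmann,FE1}, although
local geometry generically offers no such splitting \cite{Kuchar}.
\medskip

Embacher \cite{FE1,FE2} proposed a second splitting for $U>0$, which makes no
use of $L^2({\cal M})$. Let $S$ solve the Hamilton-Jacobi equation and let
$D>0$ solve $\nabla_\alpha(D^2\nabla^\alpha S)=0$. With $t=-S$ the metric is
$-dt^2/U+\gamma_{ab}\,d\xi^ad\xi^b$. We assume that these coordinates cover
${\cal M}=\mathbb R\times\Sigma$. The measure $\sqrt{\gamma U}D^2d\xi$ is
independent of $t$ and defines a Hilbert space $V=L^2(\Sigma)$ with product
$(\,,)$. In terms of $u=\psi/D$ one has
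\be
{\cal C}=W^{-1}(\partial_t^2+B),\qquad B=1+2h,\qquad W=1/U ,
\ee
where $h(t)$ is a real, symmetric, second order elliptic operator on $\Sigma$.
Writing $x=(u,v)$ for the Cauchy data, with $v=i\dot u$,
\be
\langle u_1,u_2\rangle=\int dt\,(u_1,Wu_2),\qquad
Q(x_1,x_2)=\tfrac12\big[(u_1,v_2)+(v_1,u_2)\big].
\ee
Put $u=e^{-it}\chi$. The equation $i\dot\chi=H\chi$ implies (\ref{WDW}) if $H$
satisfies the case $k=1$ of
\be
H=\frac hk-\frac12H^2-\frac i{2k}\dot H .
\label{ric}
\ee
The formal solution is $H=\sum_{n\ge1}H_nk^{-n}$, with
\be
H_1=h,\qquad H_{n+1}=-\tfrac12\sum_{p+q=n+1}H_pH_q-\tfrac i2\dot H_n .
\label{series}
\ee
Thus $H_2=-\frac12h^2-\frac i2\dot h$ and
$H_3=\frac12h^3+\frac i2\{h,\dot h\}-\frac14\ddot h$. At $k=1$ this is the
series of Ref.~\cite{FE1}, in the order displayed there. Supposing that it has
a sum, the solutions of $i\dot\chi=H\chi$ and their complex conjugates form
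spaces ${\cal H}'^{\pm}$. Embacher noted that ${\cal H}'^\pm={\cal H}^\pm$ in
flat space and left the general relation open.
\medskip

A good deal is known about $K$ itself. Hartle and Marolf \cite{HM} related the
two products in asymptotically free models. Rumpf \cite{Rumpf} wrote $K$,
formally, as a difference of two projections taken from the Feynman propagator,
and inferred $\|K\|\le1$. Derezi\'nski and Siemssen \cite{DS} built the in-out
propagator from such projections and conjectured that it is a boundary value of
the resolvent. (See Refs.~\cite{recent} for related recent work.) The formula
for $K$ below is the one these works lead us to expect. For scalar equations,
particle creation is also known to be a Stokes phenomenon of WKB series
\cite{Stokes}. What is added here is the summation of the non-commutative
series (\ref{series}), its exact relation to ${\cal H}^\pm$, and two results on
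its convergence.

\section{Which decomposition does the series define?}

Fix a self-adjoint operator $B_0\ge1$ on $V$, for example one plus a Laplacian.
Let $V^\alpha$ be the space with norm $\|B_0^{\alpha/2}\phi\|$, and for
operators put $\|A\|_\alpha=\|B_0^{-\alpha/2}AB_0^{-\alpha/2}\|$. The letters
$c,C$ denote positive constants. We assume:
\begin{itemize}
\item[(i)] $B(t)$ is real analytic in the norm $\|\cdot\|_1$, and
$\|\dot B\|_1$ is bounded and integrable. There is a smooth, compactly
supported function $\theta(t)\ge0$ with $B+\theta\ge cB_0$.
\item[(ii)] $W$ is $C^1$ in $t$, $c\le W\le C$, and $\|\dot W\|$ is integrable.
\item[(iii)] $B(t)$ is continuous in $t$ as an operator $V^2\to V$, and
$\cal C$ is essentially self-adjoint on the test space
$C_0^\infty(\mathbb R,V^2)$.
\end{itemize}
By (i), $h$ has limits $h_\inn,h_\out$ as $t\to-\infty,+\infty$. For statement
C below, and only there, we also need:
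\begin{itemize}
\item[(iv)] As operators $V^{m+2}\to V^m$, for every integer $m$, the $h(t)$
are smooth in $t$, all $t$-derivatives of order $\ge0$ of $h-h_{\inn/\out}$
tend to zero at the respective end, and $1+2h_{\inn/\out}$ is invertible.
\end{itemize}
For example, let $\Sigma$ be closed. Let $\gamma$ and $U>0$ be smooth, analytic
in $t$ with values in $C^1(\Sigma)$, and let them approach non-degenerate
limits, with all derivatives, like $|t|^{-1-\delta}$. Then (i), (ii) and (iv)
hold. Self-adjointness is the premise of group averaging. In this example it is
a theorem when $U$ is constant and the two limits agree \cite{NT}.
\medskip

We identify solutions with their data at $t=0$ in $X=V^{1/2}\oplus V^{-1/2}$,
and write ${\cal S}(t,t')$ for the time evolution. A {\it decomposition} is a
bounded operator $J$ on $X$ with $J^2=1$ and $Q(x,Jx)\ge c\|x\|^2$. Its
eigenspaces are the two frequency sectors.
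\medskip

Even for constant $h$, the series converges only on modes with $|2h|\le1$. We
therefore sum it as follows. Let $P_N$ be the spectral projection of $B_0$ for
$[1,N]$, and replace $h$ by the bounded operator $P_NhP_N$ on $P_NV$. Form the
Borel transform
\be
b(t,s)=\sum_{n\ge1}(-i)^nH_{n+1}(t)\,\frac{s^{n-1}}{(n-1)!}
\label{borel}
\ee
and the two Laplace integrals
\be
H^N_{\inn/\out}(k,t)=\frac1k\Big(h(t)+\int_0^{\pm\infty}ds\,e^{iks}\,b(t,s)\Big),
\qquad \pm\Im k>0 .
\label{sums}
\ee
Integrated term by term, both give back (\ref{series}). Then continue to $k=1$
and let $N\to\infty$. Our results are the following four statements.
\medskip

\noindent{\bf A.} {\it The series (\ref{borel}) converges near $s=0$ and
continues analytically along the real axis. The integrals (\ref{sums}) converge
for large $\pm\Im k$, extend holomorphically to the half-planes, and have limits
at $k=1$ which solve (\ref{ric}). As $N\to\infty$, the decompositions they
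define converge strongly to}
\be
J_{\inn/\out}=\lim_{t\to\mp\infty}{\cal S}(0,t)
\begin{pmatrix}0&B(t)^{-1/2}\\ B(t)^{1/2}&0\end{pmatrix}{\cal S}(t,0).
\label{inout}
\ee

\noindent{\bf B.} {\it The limit (\ref{eta}) exists locally in $L^2$, the space
${\cal H}_\phys$ is $X$ with an equivalent norm, and}
\be
K=2\,(J_\inn+J_\out)^{-1},\qquad
J\equiv{\rm sign}\,K=J_\inn\,(J_\inn J_\out)^{1/2}.
\label{main}
\ee
{\it This $J$ is the only decomposition with $JJ_\inn J=J_\out$. Moreover
$\|K\|\le1$, and $Kx=x$ holds precisely if $J_\inn x=J_\out x=x$. The
conditions $J=J_\inn$, $J=J_\out$, $J_\inn=J_\out$ and $K^2=1$ are equivalent.}
\medskip

\noindent{\bf C.} {\it Let $u=e^{-it}\chi$ be a solution with data in
$V^1\oplus V$. Suppose that $\sum_nH_n(t)\chi(t)$, with no cutoff, converges to
$i\dot\chi(t)$ in some space $V^{-m}$, uniformly in $t$. Then $Ku=u$, and hence
$u\in{\cal H}^+$.}
\medskip

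\noindent{\bf D.} {\it Let $h$ be any real valued function, analytic near
$t=0$. If $|H_n(0)|\le CR^n$ for some $C$ and $R$, then $h$ is constant.}
\medskip

The operators (\ref{inout}) are the usual in and out decompositions, and do not
depend on the choice of cutoff. Their negative sectors are the complex
conjugates of their positive ones, because $B$ is real. So the series offers
two candidates for ${\cal H}'^\pm$, and group averaging selects their midpoint.
This resembles \'Ecalle's median summation, in which half of a Stokes jump is
applied. Since $K$ is defined without $(S,D)$, the midpoint is the same for all
pairs $(S,D)$ that meet our assumptions.

\section{Summing towards the past and towards the future}

In this section $N$ is fixed, all operators are compressed to $P_NV$, and we
omit the label $N$. It is useful to treat the family of systems
\be
i\dot u=\kappa v,\qquad i\dot v=Tu,\qquad T=B+zW ,
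\label{sys}
\ee
with complex $\kappa,z$. A graph $v=M(t)u$ is carried along by (\ref{sys}) if
\be
i\dot M=T-\kappa M^2 .
\label{RM}
\ee
For $\kappa=k$, $z=k-1$ and $W$ replaced by 1, this is (\ref{ric}) with
$M=1+H$. For $\kappa=1$ the system is $({\cal C}+z)u=0$. Along any solution,
\be
\frac d{dt}Q(x,x)=\Im\kappa\,\|v\|^2+\Im z\,(u,Wu).
\label{flux}
\ee
Let $\cal Z$ be the set of bounded operators $M$ whose Hermitian part $\Re M$
is positive and invertible. On the graph of $M$ one has
$Q(x,x)=(u,\Re M\,u)$.

Taking the adjoint and reversing $t$ turns (\ref{RM}) into the equation for
$\bar\kappa$, $\bar z$ and the time-reversed background. We therefore treat the
``in'' case, $\Im\kappa\ge0$ and $\Im z\ge0$. The ``out'' case, with the
opposite signs, follows.
\medskip

We begin with the Borel transform. The method is the usual one for scalar
Riccati equations \cite{Borel}. With $kH=h+Y$, equation (\ref{ric}) becomes
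\be
2kY+i\dot Y=2H_2-\{h,Y\}-Y^2 .
\label{Y}
\ee
Its Borel transform is $(2\partial_s+\partial_t)b=i(\{h,b\}+b*b)$ with
$b(t,0)=-iH_2(t)$, where $(b*b)(t,s)=\int_0^sds'\,b(t,s')\,b(t,s-s')$. These
conditions determine the Taylor coefficients in $s$ to be those of
(\ref{borel}). Integration along characteristics gives
\be
b(t,s)=-iH_2(t-\tfrac s2)+\frac i2\int_0^sds'\,
\big(\{h,b\}+b*b\big)\big(t-\tfrac{s-s'}2,\,s'\big).
\label{volt}
\ee
Let $\cal N$ be a convex complex neighbourhood of a compact real interval, on
which $h$ is holomorphic and $\|h\|,\|H_2\|\le a$. Consider the pairs $(t,s)$
for which $t$ and $t-s/2$ lie in $\cal N$. With straight integration paths,
(\ref{volt}) involves only such pairs. Iteration gives $b=\sum_jb_j$, with
holomorphic terms obeying $\|b_j\|\le\beta_j|s|^j/j!$, where
\[
\beta_0=a,\qquad
\beta_{j+1}=a\beta_j+\tfrac12\sum_{p+q=j-1}\beta_p\beta_q .
\]
The generating function $f(y)=\sum\beta_jy^j$ solves $f=a+ayf+\frac12y^2f^2$.
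It is therefore holomorphic at $y=0$, and $\beta_j\le C^{j+1}$.

Hence $b$ is holomorphic near every real point $(t,s)$. For real arguments one
constant $a$ serves on the whole line, so $\|b(t,s)\|\le Ce^{C|s|}$ uniformly
in $t$. For large $\Im k$, the Laplace transform of (\ref{volt}) reads
\[
Y(t)=\int_0^\infty ds\,e^{iks}
\Big(-iH_2+\tfrac i2\{h,Y\}+\tfrac i2Y^2\Big)(t-\tfrac s2).
\]
Differentiating in $t$ yields (\ref{Y}). Thus $1+H_\inn(k,t)$ solves
(\ref{RM}). It is uniformly close to 1, and so lies in $\cal Z$ for all $t$.
\medskip

To continue in $k$, note that the system is now ${\cal D}x=kx$, with
${\cal D}(u,v)=(i\dot v-2hu,\,i\dot u)$. On the half-line $(-\infty,t]$, with
boundary condition $u(t)=0$, this is a self-adjoint Dirac operator. For
$\Im k>0$ its resolvent provides exactly one square integrable solution with
prescribed $u(t)=\phi$. The value $v(t)=m(k,t)\phi$ defines the Weyl function
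$m$, which is holomorphic in the upper half-plane.

Now let $M$ be any solution of (\ref{RM}) that stays in $\cal Z$ on the
half-line. On its graph $Q$ is non-negative, so (\ref{flux}) gives
\be
\Im k\int_{-\infty}^tdt'\,(\|u\|^2+\|v\|^2)\le Q(x(t),x(t)).
\label{L2}
\ee
It follows that $M(t)=m(k,t)$. In particular $m-1$ is the continuation of
$H_\inn$. To find its limit at $k=1$, it suffices to construct solutions in
$\cal Z$ for $k$ near 1.

\section{Removing the regulators}

We need estimates that are uniform in $N$. They come from the hyperbolic
geometry of $\cal Z$, a familiar tool in Weyl theory \cite{FHS}. Give $\cal Z$
the length element
\[
|\delta M|_M=\|(\Re M)^{-1/2}\,\delta M\,(\Re M)^{-1/2}\|
\]
and call the resulting distance $d$. The maps $M\mapsto G^\dagger MG+iA$, with
$G$ invertible and $A=A^\dagger$, are isometries and act transitively. The
Cayley transform takes $\cal Z$ to the open unit ball. By the Schwarz lemma,
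holomorphic maps ${\cal Z}\to{\cal Z}$ therefore do not increase lengths.

Integration along paths shows that $d(M,M')\le\delta$ implies
\[
e^{-\delta}\Re M\le\Re M'\le e^\delta\Re M,\qquad |M'-M|_M\le e^\delta-1 .
\]
So $d$ is complete. It is comparable with $\|M-M'\|_{1/2}$, uniformly in $N$,
on each convex set of the form
\be
\Re M\ge cB_0^{1/2},\qquad\|M\|_{1/2}\le C .
\label{set}
\ee

For $t\ge t'$, equation (\ref{RM}) defines a holomorphic map
${\cal F}_{t,t'}:{\cal Z}\to{\cal Z}$. Indeed, for data on the graph of
$M\in\cal Z$ and bounded times, (\ref{flux}) gives
\[
c\|u(t')\|^2\le Q(x(t),x(t))\le C\|u(t)\|\,\|u(t')\| .
\]
The map $u(t')\mapsto u(t)$ is thus bounded below, and by continuity in $t$ it
is invertible. The evolved subspace is again the graph of an element of
$\cal Z$.

If $\sigma(t)$ is any $C^1$ curve in $\cal Z$, we may bound the length of the
path $\tau\mapsto{\cal F}_{t,\tau}\sigma(\tau)$ and obtain
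\be
d\big({\cal F}_{t,t'}\sigma(t'),\,\sigma(t)\big)\le
\int_{t'}^td\tau\,|\,i\dot\sigma-T+\kappa\sigma^2|_\sigma .
\label{duh}
\ee

The curve we use is a square root, for which the following bound is needed. If
$\Re A\ge cB_0$ and $\|A\|_1\le C$, then to first order
\be
\|\delta(A^{1/2})\|_{1/2}\le C'\|\delta A\|_1 ,
\label{root}
\ee
with $C'$ independent of $N$. To see this, write
\[
\delta(A^{1/2})=\frac1\pi\int_0^\infty d\lambda\,\sqrt\lambda\,
(A+\lambda)^{-1}\delta A\,(A+\lambda)^{-1}.
\]
Since $\|B_0^{1/2}(A+\lambda)^{-1}B_0^{1/2}\|\le1/c$, the resolvent identity
bounds $\|B_0^{1/2}(A+\lambda)^{-1}\phi\|$ by a constant times
$\|B_0^{1/2}(B_0+\lambda)^{-1}\phi\|$. The same holds for $A^\dagger$. Now
(\ref{root}) follows from the Cauchy-Schwarz inequality and
$\int_0^\infty d\lambda\,\sqrt\lambda\,B_0(B_0+\lambda)^{-2}
=\frac\pi2B_0^{1/2}$.
\medskip

For $(\kappa,z)$ near $(1,0)$ choose $\sigma=((T+\theta)/\kappa)^{1/2}$. At
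$(1,0)$ this satisfies (\ref{set}), because the square root is operator
monotone. By (\ref{root}) it does so nearby as well. The integrand in
(\ref{duh}) is $|i\dot\sigma+\theta|_\sigma$, which is bounded by the
integrable function
\[
\rho(t)=C\big(\|\dot B\|_1+\|\dot W\|+|\dot\theta|+\theta\big).
\]
Consequently $M_\inn(t)=\lim_{t'\to-\infty}{\cal F}_{t,t'}\sigma(t')$ exists,
solves (\ref{RM}), and obeys
\be
d\big(M_\inn(t),\,{\cal F}_{t,t'}\sigma(t')\big)\le\int_{-\infty}^{t'}\rho ,
\qquad t'\le t .
\label{tail}
\ee
Taking $t'=t$ shows that $M_\inn$ stays in a set (\ref{set}).

Let $M^0_\inn$ be the solution for $(\kappa,z)=(1,0)$. Insert it as the curve
in (\ref{duh}) on $[t',t]$, and compare the two solutions at $t'$ by
(\ref{tail}) and (\ref{root}). This gives
\be
d\big(M_\inn(t),M^0_\inn(t)\big)\le2\int_{-\infty}^{t'}\rho
+(1+t-t')\big(C|z|+C_N|\kappa-1|\big).
\label{cont}
\ee
Since $t'$ is arbitrary, $M_\inn\to M_\inn^0$ as $(\kappa,z)\to(1,0)$. For
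$\kappa=1$ the convergence is uniform in $N$. For $\kappa=k$ we have
$M_\inn=m$, so the Borel sum tends to $M_\inn^0-1$ as $k\to1$.
\medskip

It remains to remove the cutoff. For $M,M'$ in (\ref{set}), the projection onto
the graph of $M$ along the graph of $-M'^\dagger$ is
\be
\Pi_{M,M'}(u,v)=(w,Mw),\qquad w=(M+M'^\dagger)^{-1}(v+M'^\dagger u).
\label{proj}
\ee
As an operator on $X$ it is bounded and Lipschitz in $M,M'$, uniformly in $N$.
The decomposition defined by $M$ is $J_M=2\Pi_{M,M}-1$, and
$Q(x,J_Mx)\ge c\|x\|^2$ uniformly. Let $J^N_\inn$ be the one defined by
$M_\inn^0(0)$. The cutoff evolution ${\cal S}^N$ preserves $Q$, so (\ref{tail})
gives, for large negative $t$,
\be
\big\|J^N_\inn-{\cal S}^N(0,t)\,J_{\sigma(t)}\,{\cal S}^N(t,0)\big\|
\le C\int_{-\infty}^t\rho .
\label{JN}
\ee
Here $J_{\sigma(t)}$ is the matrix in (\ref{inout}), formed from $P_NBP_N$. We
check that each factor converges strongly as $N\to\infty$.

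The energy $\|\dot u\|^2+(u,(B+\theta)u)$ has logarithmic derivative at most
$C\rho$. Hence ${\cal S}^N$ and ${\cal S}$ are uniformly bounded on
$V^1\oplus V$ (see Ref.~\cite{LM} for the existence of $\cal S$). By duality
with respect to $Q$ they are uniformly bounded on $V\oplus V^{-1}$, and by
interpolation on $X$. Let $u$ be a finite energy solution and $u^N$ the cutoff
solution with projected data. The difference $u^N-P_Nu$ solves the cutoff
equation with source $P_NB(1-P_N)u$, which tends to zero boundedly in $V^{-1}$.
The data of the difference thus tend to zero in $V\oplus V^{-1}$. Being bounded
in $V^1\oplus V$, they tend to zero in $X$.

Next, the Galerkin resolvents $(P_NBP_N+\lambda)^{-1}P_N$ converge strongly to
$(B+\lambda)^{-1}$ by coercivity. Integration against $\lambda^{-1/2}d\lambda$
shows that $\sigma^{-1}$ converges strongly on $V$. It is uniformly bounded
from $V$ to $V^1$ and from $V^{-1/2}$ to $V^{1/2}$, so it converges strongly as
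a map $V^{-1/2}\to V^{1/2}$. Its uniformly bounded inverse $\sigma$ then
converges too.

Together with (\ref{JN}), this shows that the limit (\ref{inout}) exists in
norm and is the strong limit of $J^N_\inn P_N$. Statement A is proved.

\section{Group averaging in terms of the two sums}

Let $G_z=(\partial_t^2+B+zW)^{-1}$ for non-real $z$. The definition (\ref{eta})
reads
\be
\eta F=-2i\lim_{\epsilon\downarrow0}\,(G_{-i\epsilon}-G_{i\epsilon})f,
\qquad f=WF .
\label{eta2}
\ee
The cutoff versions $G_z^N$ are bounded by $C/|\Im z|$, and the cutoff wave
operators converge on the test space. By (iii), the image of the test space
under $\partial_t^2+B+zW$ is dense. Hence $G^N_zP_N\to G_z$ strongly.
\medskip

Fix $N$, put $\kappa=1$ and $z=i\epsilon$. By (\ref{flux}), solutions on the
graph of $M_\inn(z)$ are square integrable towards the past. Those on the graph
of $-M_\out(\bar z)^\dagger$, which solves the same equation (\ref{RM}), are
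square integrable towards the future. Let $\Pi_z$ project onto the first space
along the second. Let $G^{\rm ret}_zf$ be the retarded solution, and $E_zf$ the
homogeneous solution that agrees with it at late times. Then
\be
G^N_zf=G^{\rm ret}_zf-\Pi_zE_zf ,
\label{green}
\ee
because the right side solves the equation and is square integrable at both
ends. For $z=-i\epsilon$ the same holds with the projection onto the graph of
$-M_\inn(\bar z)^\dagger$ along that of $M_\out(z)$.

By (\ref{cont}) and (\ref{proj}), these two projections have norm limits $\Pi$
and $\Pi'$ as $\epsilon\to0$, uniformly in $N$. On bounded time intervals the
evolution also converges uniformly in $N$, since $zW$ is a bounded
perturbation. The cutoff version of (\ref{eta2}) therefore tends, uniformly in
$N$, to $(\Pi-\Pi'){\cal E}f$, where ${\cal E}=-2iE_0$.

The projections are characterized by
\[
J_\inn\Pi=\Pi,\quad J_\out(1-\Pi)=\Pi-1,\quad
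J_\inn\Pi'=-\Pi',\quad J_\out(1-\Pi')=1-\Pi' .
\]
Thus $(J_\inn+J_\out)\Pi=J_\out+1$ and $(J_\inn+J_\out)\Pi'=J_\out-1$. With
$\bar J=\frac12(J_\inn+J_\out)$ this says $\Pi-\Pi'=\bar J^{-1}$. The inverse
is bounded uniformly in $N$, as $Q(x,\bar Jx)\ge c\|x\|^2$. So it converges
strongly by statement A. Exchanging the two limits, we find without cutoff
\be
\eta F=\bar J^{-1}{\cal E}f .
\ee
For every solution $u$ with data $x\in X$, Green's identity gives
$\int dt\,(u,f)=Q(x,{\cal E}f)$. Therefore the vectors ${\cal E}f$ are dense in
$X$, and
\be
\langle x_1,x_2\rangle_\phys=Q(x_1,\bar Jx_2).
\ee
This proves ${\cal H}_\phys=X$ and $K=\bar J^{-1}$.
\medskip

The rest is algebra. The operator $\Lambda=J_\inn J_\out$ is positive and
invertible for the scalar product $Q(\cdot\,,J_\inn\,\cdot)$, and
$J_\inn\Lambda J_\inn=\Lambda^{-1}$. Hence $J_\inn\Lambda^\tau$,
$0\le\tau\le1$, is a path of decompositions from $J_\inn$ to $J_\out$. Its
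midpoint satisfies $JJ_\inn J=J_\out$.

Conversely, any decomposition $J$ with this property commutes with $\bar J$.
It is then self-adjoint for $\langle\,,\rangle_\phys$, and
$\langle x,J\bar Jx\rangle_\phys=Q(\bar Jx,J\bar Jx)>0$ for $x\ne0$. By
uniqueness of the polar decomposition, $J={\rm sign}\,\bar J={\rm sign}\,K$.
This proves (\ref{main}). It also shows that $J$ equals one of
$J_\inn,J_\out$ exactly when these two coincide.

Finally put $\Delta=\frac12(J_\inn-J_\out)$. Then $\bar J^2+\Delta^2=1$, and
$\Delta$ anticommutes with $\bar J$. So $\Delta$ is anti-self-adjoint in
${\cal H}_\phys$, and
\be
K^{-2}=1+\Delta^\dagger\Delta .
\ee
The remaining claims of statement B can be read off from this equation.
\medskip

For a single mode with Bogoliubov coefficient $\alpha$, the eigenvalues of $K$
are $\pm1/|\alpha|$. Take, for instance,
$2h=\omega^2-1+\ell(\ell+1)a^2\,{\rm sech}^2at$. The P\"oschl-Teller
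transmission formula gives
\be
K^{-2}=1+\frac{\sin^2\pi\ell}{\sinh^2(\pi\omega/a)} .
\ee
For non-integer $\ell$, the two sums and the group averaging decomposition are
all different. For integer $\ell\ge1$ all three agree, although by statement D
the series diverges.

\section{What if the series converges?}

We first prove statement C. Consider $t\to+\infty$. Put
$\omega=(1+2h_\out)^{1/2}$, and let $P$ be the spectral projection of $\omega$
for a bounded interval $[0,L]$. By (iv), $P$ maps every $V^{-m}$ boundedly into
$V$. The hypothesis thus gives
\[
\epsilon_n\equiv\sup_t\Big\|P\Big(i\dot\chi-\sum_{j\le n}H_j\chi\Big)\Big\|
\longrightarrow0\qquad(n\to\infty).
\]
Let $p_n(\lambda)$ be the $n$-th Taylor polynomial of $\sqrt{1+2\lambda}-1$.
Again by (iv), $P\sum_{j\le n}H_j(t)\to Pp_n(h_\out)$ in norm. Since the energy
of $u$ is bounded,
\be
\limsup_{t\to\infty}\big\|P\big(i\dot\chi-p_n(h_\out)\chi\big)\big\|
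\le\epsilon_n .
\label{pn}
\ee
Any sequence of times tending to $\infty$ has a subsequence along which the
spectral measures of $P\chi(t)$ for $h_\out$ converge weakly to a finite
measure $\nu$. By (\ref{pn}), the $L^2(\nu)$ norm of $p_{n+1}-p_n$ is at most
$\epsilon_n+\epsilon_{n+1}$. The modulus of the $n$-th Taylor coefficient
behaves like a constant times $2^nn^{-3/2}$, so $\nu$ must be supported in
$|2\lambda|\le1$. There $p_n$ converges uniformly to $\sqrt{1+2\lambda}-1$.
Letting $n\to\infty$ in (\ref{pn}), we conclude that $P(i\dot u-\omega u)\to0$
as $t\to\infty$.

Now $i\dot u-\omega u$ is bounded in $V$, and $L$ is arbitrary. It therefore
tends to zero in $V^{-1/2}$, which means $(1-J_\omega)x(t)\to0$ in $X$. By the
``out'' version of (\ref{tail}) and by (\ref{root}), the operator $J_\out$
transported to time $t$ tends to $J_\omega$ in norm. So the solution
$y=(1-J_\out)x$ tends to zero in $X$, and the conserved quantity $Q(y,y)$
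vanishes. As $Q$ is negative definite on that sector, $y=0$.

In the same way $J_\inn x=x$, and statement B gives $Kx=x$. This proves C.
Complex conjugation reverses the sign of $K$. Hence, if such solutions and
their conjugates span a dense subspace, as was supposed in Ref.~\cite{FE1},
then their closures are ${\cal H}^\pm$ and $K^2=1$.
\medskip

We turn to statement D. Let $r_0\le\infty$ be the radius of convergence of $h$
at $t=0$. By hypothesis, $H(k)=\sum H_n(0)k^{-n}$ is holomorphic for $|k|>R$.
For $|t|<r_0$ and $|k|=2R$ solve
\be
\ddot\chi-2ik\dot\chi+2kh\chi=0,\qquad\chi(0)=1,\qquad i\dot\chi(0)=kH(k).
\label{chi}
\ee
Write $[\chi]$ for the mean value over the circle $|k|=2R$, and put
$\varphi(t)=\int_0^th$.

The problem (\ref{chi}) also has the formal solution
$\exp(-i\int_0^t\sum H_nk^{1-n})$. This is a power series in $1/k$ with
constant term $e^{-i\varphi}$. For the true and the formal solution alike, each
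$t$-derivative at $t=0$ is the same polynomial in $k$ and $H(k)$. Comparing
constant Laurent coefficients, we get
\be
[\chi](t)=e^{-i\varphi(t)},\qquad|t|<r_0 .
\label{mean}
\ee
The point is that the left side can grow only at a rate $\sqrt{|h|}$, whereas
the phase on the right changes at the rate $|h|$.

Let $\mu(r)=\max_{|t|\le r}|h|$ and $I(r)=\int_0^r\sqrt{1+\mu}$. The function
$u=e^{-ikt}\chi$ obeys $|\ddot u|\le g^2|u|$, with the non-decreasing function
$g(|t|)=C\sqrt{1+\mu(|t|)}$. Take $C$ so large that $|\dot u(0)|\le g(0)$.
Along each ray, $|u|$ is then dominated by the solution of $y''=g^2y$ with
$y(0)=1$ and $y'(0)=g(0)$. Since $(y'/y)'=g^2-(y'/y)^2$, we have $y'/y\le g$.
Therefore
\be
|\chi(t,k)|\le e^{CI(|t|)} .
\ee
By (\ref{mean}), $\Im\varphi\le CI(|t|)$. Since $h$ is real, $\Im\varphi$ is
odd under $t\mapsto\bar t$, so that $|\Im\varphi|\le CI(|t|)$. The gradient
estimate for harmonic functions now yields
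\be
\mu(r)\le\frac{C\,I(r')}{r'-r},\qquad r<r'<r_0 .
\label{grad}
\ee
Inserting this into the definition of $I$ gives
$I(r')\le r'+2\sqrt{Cr'I(r')}$. Hence $I(r')\le Cr'$ for all $r'<r_0$.

If $r_0=\infty$, take $r'=2r$ in (\ref{grad}). Then $h$ is a bounded entire
function, and so is constant.

Suppose that $r_0<\infty$. Then $\chi$ and $1/[\chi]$ are bounded on the disc,
and $\mu(r)\le C/(r_0-r)$. Integrating the equation for $u$ shows that
$\dot\chi$ grows at most logarithmically at the boundary. By (\ref{mean}) we
have $h=i[\dot\chi]/[\chi]$, so $h$ also grows at most logarithmically. A
second integration of the equation shows that $\dot\chi$ is bounded.

With $h$ replaced by $i[\dot\chi]/[\chi]$, equation (\ref{chi}) is an
autonomous holomorphic differential equation in the Banach space of continuous
functions on the circle. By the bounds just obtained, its solution extends to a
disc of fixed radius around every point of $|t|<r_0$. The same is then true of
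$h$, contrary to the definition of $r_0$. This proves D.
\medskip

Thus, in a separable analytic model, the series diverges at every instant on
every mode that is not static. In particular this applies to the non-constant
members of the families $a+bt+ct^2$, $\alpha/t$ and $\beta/t^2$, for which
convergence is reported in Ref.~\cite{FE1}. That report cannot hold for the
series in the displayed order. It must refer to a rearrangement or a
resummation.

\section{How far does the answer reach?}

One natural rearrangement counts $h$ like two time derivatives. It is generated
by $2kH+i\dot H=2h-H^2$, which again gives (\ref{ric}) at $k=1$. This is
(\ref{Y}) with $H_2$ replaced by $h$ and without the anticommutator, so the
Borel construction goes through as before. Now $M=k+H$ solves (\ref{RM}) with
$\kappa=1$, $W=1$ and $z=k^2-1$. The half-line operator $\partial_t^2+B$ takes
the place of $\cal D$, and the continuation runs through the two quadrants with
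$\Re k>0$. By (\ref{cont}), the sums at $k=1$ are the same as before.

Statement C holds in this order too, since its proof uses only that the partial
sums reduce to the $p_n$ for constant $h$. Statement D does not. For
$h=a^2{\rm sech}^2at$ one finds $H=h/(k-ia\tanh at)$, whose series converges
uniformly at $k=1$ if $0<a<1$.

With this order and $U=1$, one can also go beyond asymptotically static
backgrounds. Let $h(t)$ be analytic and uniformly bounded as an operator on
$V$, with no further condition at infinity. The two Borel sums still exist, and
still continue to the Weyl functions that enter (\ref{green}). If these have
norm limits in $\cal Z$ as $z=\pm i\epsilon\to0$, the argument of Section 5
applies without a cutoff. It gives (\ref{main}) for the two decompositions
defined by the limits.
\medskip

Several cases remain outside these results. I have assumed a global pair
$(S,D)$ with $t$ ranging over the whole line, and a potential bounded above and
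away from zero. This excludes recollapsing models, and models in which $t$ ends
at a singularity. There $\cal C$ may need boundary conditions that the series
cannot supply. I also do not know whether, for unbounded $h$ and the order
(\ref{series}), convergence at a single instant suffices in statement C.

Within the class considered, Klein-Gordon quantization does contain the
decomposition of refined algebraic quantization. Analyticity lets the local
series reach both ends of time, and each end gives one sum. The spaces
${\cal H}^\pm$ are fixed by the requirement that the reflection $J$ exchange
the two.

\begin{thebibliography}{99}

\bibitem{RAQ} A. Ashtekar, J. Lewandowski, D. Marolf, J. Mour\~ao and
T. Thiemann, J. Math. Phys. {\bf 36}, 6456 (1995); D. Marolf, gr-qc/9508015.

\bibitem{Nachtmann} O. Nachtmann, Z. Phys. {\bf 208}, 113 (1968).

\bibitem{FE1} F. Embacher, ``The old frequency decomposition problem in the
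light of new quantization methods'', gr-qc/9708015.

\bibitem{Kuchar} K. Kucha\v r, J. Math. Phys. {\bf 22}, 2640 (1981).

\bibitem{FE2} F. Embacher, ``Decomposition and unitarity in quantum
cosmology'', gr-qc/9611006; see also gr-qc/9611055.

\bibitem{HM} J. B. Hartle and D. Marolf, ``Comparing formulations of
generalized quantum mechanics for reparametrization-invariant systems'',
gr-qc/9703021.

\bibitem{Rumpf} H. Rumpf, ``Refined algebraic quantization and quantum field
theory in curved space-time'', gr-qc/9709018; H. Rumpf and H. K. Urbantke,
Ann. Phys. (N.Y.) {\bf 114}, 332 (1978).

\bibitem{DS} J. Derezi\'nski and D. Siemssen, ``An evolution equation approach
to linear quantum field theory'', arXiv:1912.10692.

\bibitem{recent} F. Finster and A. Much, arXiv:2112.11036; J. Held and
H. Maxfield, arXiv:2509.05412; H. Z. Chen, arXiv:2609.16116.

\bibitem{Stokes} R. Dabrowski and G. V. Dunne, arXiv:1405.0302; H. Taya,
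T. Fujimori, T. Misumi, M. Nitta and N. Sakai, arXiv:2010.16080.

\bibitem{NT} S. Nakamura and K. Taira, ``Essential self-adjointness for the
Klein-Gordon type operators on asymptotically static spacetime'',
arXiv:2203.00178, Theorem 1.1.

\bibitem{Borel} N. Nikolaev, ``Exact solutions for the singularly perturbed
Riccati equation and exact WKB analysis'', arXiv:2008.06492. The Borel
transform is the analogue of the $A$-function of B. Simon, Ann. Math.
{\bf 150}, 1029 (1999). For Riccati expansions of matrix Weyl functions see
S. Clark and F. Gesztesy, math/9905070.

\bibitem{FHS} R. Froese, D. Hasler and W. Spitzer, J. Funct. Anal. {\bf 230},
184 (2006).

\bibitem{LM} J.-L. Lions and E. Magenes, {\it Non-Homogeneous Boundary Value
Problems and Applications}, Vol. I (Springer, 1972), Chapter 3.

\end{thebibliography}

\end{document}
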